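\documentclass[11pt,oneside]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\DN}{\Lambda}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm i}

\title{A short proof of uniqueness in the Calder\'on problem for piecewise
polynomial anisotropic conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C\^arstea has shown that, in dimensions \(n\ge3\), a local
Dirichlet-to-Neumann map determines a matrix conductivity that is polynomial on
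the cells of a known partition, provided the cells can be reached in turn
through enough flat faces.  We give a short proof.  The cells are removed one
at a time, and the Dirichlet-to-Neumann forms of the remaining regions are all
compared on a single space of test functions.  Their equality passes across a
recovered cell by two applications of analytic continuation in that cell.  No
Runge approximation theorem, interface trace space, or unique continuation
across a jump is needed.  Boundary determination is proved directly, so that
the only result quoted beyond basic Sobolev theory is the interior analyticity
of solutions.  Several geometric hypotheses of the original theorem become
unnecessary.
\end{abstract}

\section{Introduction}

Consider a body \(\Omega\subset\R^n\), \(n\ge3\), whose conductivity
\(\sigma\) takes values in the symmetric positive definite matrices.  The
Calder\'on problem \cite{Calderon1980} asks how much of \(\sigma\) is encoded
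in the Dirichlet-to-Neumann (DN) map of
\begin{equation}
  \diver(\sigma\nabla u)=0\quad\text{in }\Omega .
  \label{eq:conductivity}
\end{equation}
A change of variables fixing \(\partial\Omega\) does not affect this map
\cite{LeeUhlmann1989}, so the matrix itself can be identified only under some
structural assumption.  C\^arstea \cite{Carstea2026} proved that one such
assumption is that \(\sigma\) be polynomial on each cell of a known partition
with sufficiently many flat faces.  The purpose of this paper is to simplify
the proof of that theorem.

Uniqueness for piecewise analytic scalar conductivities goes back to Kohn and
Vogelius \cite{KohnVogelius1984,KohnVogelius1985}, who combined boundary
determination with Runge approximation.  Piecewise constant matrices on
partitions with curved interfaces were treated by Alessandrini, de Hoop and
Gaburro \cite{ADG2017}.  The passage from an outer DN map to an inner one
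through a known region appears in Ikehata \cite{Ikehata2002} and, for
elasticity, in \cite{CHN2018}.  The proof in \cite{Carstea2026} builds on that
argument, and has been formalized relative to its cited inputs in
\cite{CarsteaFormal}.  More recently, Harrach \cite{Harrach2026} identified
scalar piecewise polynomial conductivities from a single measurement, and
uniqueness up to diffeomorphism for smooth metrics was announced in
\cite{OpenAI2026}.  These last two results do not concern discontinuous matrix
coefficients, and we do not use them.

We keep the two-part plan of \cite{Carstea2026}: recover one polynomial from
invariants on flat faces, then move the data inward.  The main simplification
is in the second part.  In \cite{Carstea2026} the DN map is carried, at every
step, from the measured boundary across the entire recovered region.  This
takes an appendix of eight lemmas, covering unique continuation across
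interfaces, Runge approximation, Green operators, and the inversion of conormal
jump operators on a quotient trace space.  We cross only one cell at a time.
Our induction hypothesis is that the DN forms of the remaining region agree on
a fixed space of smooth functions on \(\R^n\).  It covers all exposed faces at
once, exterior and interior alike, and it reproduces itself when a recovered
cell is removed (Proposition \ref{prop:peel}).  The proof applies the duality
argument underlying Runge approximation \cite{Lax1956,Malgrange1956} to a
single functional, and takes no limits.  Its two uses of unique continuation
play the role of continuation in the two variables of a kernel in
\cite{AlessandriniVessella2005,ADG2017}.

In the first part, the face invariant is obtained in \cite{Carstea2026} from
the boundary determination theorem of Kang and Yun \cite{KangYun2003}.  We
prove what is needed directly.  The test functions are the concentrated
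oscillations of \cite{Brown2001,NakamuraTanuma2001,KangYun2003}, and the error
is estimated by comparison with a divergence-free field, in the manner of
Prager and Synge \cite{PragerSynge1947}.  That three tangent planes determine a
conductivity matrix is known through the associated Riemannian metric
\cite{ADG2017,AGS2024,Carstea2026}.  We use instead a difference-of-squares
identity.  The interpolation step is that of \cite{Carstea2026}, in the spirit
of Chung and Yao \cite{ChungYao1977}.  Both algebraic steps then rest on one
elementary fact about polynomials vanishing on hyperplanes.

\subsection{Setting and notation}
\label{sec:notation}

Throughout, \(\Omega\) is a bounded Lipschitz domain and
\(\Sigma\subset\partial\Omega\) is relatively open.  The local DN map is given
by
\begin{equation}
  \langle\DN_{\sigma,\Sigma}f,h\rangle
  =\int_\Omega\sigma\nabla u\cdot\nabla v\,dx,
\end{equation}
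where \(f,h\in H^{1/2}(\partial\Omega)\) have compact support in \(\Sigma\),
\(u\in H^1(\Omega)\) solves \eqref{eq:conductivity} with trace \(f\), and
\(v\in H^1(\Omega)\) has trace \(h\).

The \emph{cells} \(D_1,\ldots,D_L\) are disjoint connected open subsets of
\(\Omega\) that cover it up to a null set.  Degree bounds \(N_r\ge0\) are
given.  We compare two uniformly elliptic conductivities with
\begin{equation}
  \sigma^{(m)}=P_r^{(m)}\quad\text{in }D_r,
  \qquad m=1,2,\quad r=1,\ldots,L,
  \label{eq:class}
\end{equation}
where \(P_r^{(m)}\) is a real symmetric matrix polynomial of degree at most
\(N_r\).

We shall need DN forms on open subsets \(U\subset\Omega\), and we define them
without traces.  Put
\begin{equation}
\begin{gathered}
  X(U)=\{w\in H^1(\R^n):w=0\text{ a.e. outside }U\},\\
  a_m^U(u,v)=\int_U\sigma^{(m)}\nabla u\cdot\nabla v\,dx .
\end{gathered}
\end{equation}
If \(w\in X(U)\), then \(\nabla w=0\) a.e. outside \(U\).  By Poincar\'e's
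inequality in a ball containing \(\overline\Omega\), the form \(a_m^U\) is
therefore an inner product on the closed subspace \(X(U)\), equivalent to that
of \(H^1\).  Hence each \(z\in H^1(\R^n)\) determines a unique \(u_m\) with
\begin{equation}
  u_m-z\in X(U),\qquad a_m^U(u_m,w)=0\quad\text{for all }w\in X(U).
  \label{eq:solution}
\end{equation}
We call it the \(\sigma^{(m)}\)-\emph{solution in \(U\) with datum \(z\)}, and
set
\begin{equation}
  \DN_m^U(z,\phi)=a_m^U(u_m,\phi),\qquad z,\phi\in H^1(\R^n).
\end{equation}
This bilinear form is bounded.  It is symmetric, because \(\phi\) may be
replaced on the right by the solution with datum \(\phi\).  Consequently
\begin{equation}
  \DN_m^U(z,\phi)=0\quad
  \text{if either argument lies in \(X(U)\) or vanishes in \(U\).}
  \label{eq:null}
\end{equation}
Since \(\Omega\) is Lipschitz, \(X(\Omega)\) is \(H^1_0(\Omega)\) extended by
zero \cite[Chapter 3]{McLean2000}.  Thus \(\DN_m^\Omega(z,\phi)\) is the usual
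DN pairing of the traces of \(z\) and \(\phi\).

\subsection{Recovery orders}

The genericity condition is that of \cite[Definition 1.2]{Carstea2026}.

\begin{definition}
\label{def:generic}
A nonempty family of distinct affine hyperplanes \(H_1,\ldots,H_M\) is
\(N\)-generic if each index \(i\) comes with a set \(J_i\) of \(N+2\) other
indices for which
\begin{enumerate}[label=(\alph*)]
  \item \(H_i,H_j,H_k\) have linearly independent normals for distinct
  \(j,k\in J_i\);
  \item \(H_i\cap H_j\cap H_k\not\subset H_l\) for distinct \(j,k,l\in J_i\).
\end{enumerate}
The sets \(H_i\cap H_j\cap H_k\) in (a) are called the triple intersections of
the family.
\end{definition}

\begin{definition}
\label{def:order}
Let \(D\subset U\) be open sets.  An open ball \(B\) centered on a hyperplane
\(H\) is a window of \(D\) in \(U\), on \(H\), if \(B\cap U=B\cap D\) and this
set is one of the two halves of \(B\setminus H\).

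Put \(U_r=D_r\cup\dots\cup D_L\).  The numbering of the cells is a recovery
order if each \(D_r\) has windows \(B_{r,i}\) in \(U_r\) on the members of an
\(N_r\)-generic family \(\{H_{r,i}\}_i\), and each window satisfies
\begin{equation}
  B_{r,i}\subset\Omega\qquad\text{or}\qquad
  B_{r,i}\cap\partial\Omega=B_{r,i}\cap H_{r,i}\subset\Sigma .
  \label{eq:accessible}
\end{equation}
\end{definition}

\subsection{Main result}

\begin{theorem}
\label{thm:main}
Let \(n\ge3\), let the cells be numbered in a recovery order, and let
\(\sigma^{(1)},\sigma^{(2)}\) be as in \eqref{eq:class}.  Suppose that, for
every \(r\), the matrix \(P_r^{(1)}+P_r^{(2)}\) is positive definite at some
point of each triple intersection of \(\{H_{r,i}\}_i\).  Then
\begin{equation}
  \DN_{\sigma^{(1)},\Sigma}=\DN_{\sigma^{(2)},\Sigma}
  \quad\Longrightarrow\quad
  P_r^{(1)}=P_r^{(2)}\quad\text{for }r=1,\ldots,L .
\end{equation}
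It is enough that the two DN pairings agree on finite sums of smooth functions
compactly supported in the flat discs \(B_{r,i}\cap\partial\Omega\).
\end{theorem}

This contains \cite[Theorem 1.4]{Carstea2026}, whose hypotheses include the
following.  The cells and the sets
\(\Omega_r=\operatorname{int}\overline{U_r}\) are Lipschitz domains, with
\(\Omega_1=\Omega\); in particular the cells cover \(\Omega\) up to a null set.
For each \(r\) there are flat open patches
\(\Gamma_{r,i}\subset\partial D_r\cap\partial\Omega_r\), each contained in
\(\Sigma\) or in \(\Omega\), whose hyperplanes \(H_{r,i}\) are \(N_r\)-generic.
Both \(P_r^{(1)}\) and \(P_r^{(2)}\) are positive definite on a common nonempty
subset of each triple intersection.

To obtain windows, note that a Lipschitz graph containing a flat
\((n-1)\)-disc coincides with that disc near its center.  So a small ball
centered on \(\Gamma_{r,i}\) meets each of \(D_r\) and \(\Omega_r\) in a
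half-ball bounded by \(H_{r,i}\).  As \(D_r\subset U_r\subset\Omega_r\), it is
a window.  It satisfies \eqref{eq:accessible}, by the same observation applied
to \(\Omega\) when \(\Gamma_{r,i}\subset\Sigma\).  The boundary data that we
use are then supported in these exterior patches, so they avoid the edges
excluded from the trace spaces of \cite{Carstea2026}.

The other hypotheses of that paper are not needed.  They are the flatness of
all interfaces off a skeleton, the regularity and face-connectedness of the
recovered regions, and ellipticity on prescribed exterior half-balls.  The
Lipschitz property of \(D_r\) and \(\Omega_r\) served only to produce windows.

Section \ref{sec:cell} recovers the polynomial on one cell, Section
\ref{sec:peel} removes that cell, and Section \ref{sec:proof} carries out the
induction.

\section{Recovery of one cell}
\label{sec:cell}

In this section \(D\subset U\subset\Omega\) are open sets, and
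\(\sigma^{(m)}=P^{(m)}\) in \(D\), where \(P^{(1)},P^{(2)}\) are symmetric
matrix polynomials of degree at most \(N\).

\subsection{The Schur form on a flat face}

Following \cite{Carstea2026}, we attach to a symmetric matrix \(A\) and a
vector \(\nu\ne0\) the \emph{Schur form}
\begin{equation}
  S_\nu(A)(\xi)=(A\nu\cdot\nu)(A\xi\cdot\xi)-(A\nu\cdot\xi)^2,
  \qquad\xi\in\R^n .
\end{equation}
Its value does not change when a multiple of \(\nu\) is added to \(\xi\).

\begin{lemma}
\label{lem:face}
Let \(B\) be a window of \(D\) in \(U\), on a hyperplane \(H\) with normal
\(\nu\).  If \(\DN_1^U=\DN_2^U\) on \(C_c^\infty(B)\times C_c^\infty(B)\), then
\(S_\nu(P^{(1)}(x))=S_\nu(P^{(2)}(x))\) for all \(x\in H\).
\end{lemma}

\begin{proof}
Both sides are polynomial in \(x\), so it suffices to treat a point of
\(B\cap H\).  Choose Euclidean coordinates with this point as origin and
\(B\cap U=B\cap\{x_n>0\}\).  Take \(\nu=e_n\) and fix \(\xi\ne0\) orthogonal to
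\(e_n\).  All forms, including the dot product, are extended complex
bilinearly.  We work with one conductivity at a time and omit \(m\) and \(U\)
from the notation.

Put \(A=P(0)\) and \(s=S_{e_n}(A)(\xi)>0\), and define
\begin{equation}
  \lambda=\frac{\sqrt s+\ii Ae_n\cdot\xi}{Ae_n\cdot e_n},
  \qquad \zeta=\ii\xi-\lambda e_n .
\end{equation}
Then \(A\zeta\cdot\zeta=0\) and \(A\zeta\cdot e_n=-\sqrt s\), whence
\(A\zeta\cdot\bar\zeta=A\zeta\cdot(\zeta+\bar\zeta)=2\sqrt s\,\re\lambda\).
Fix a real \(\eta\in C_c^\infty(\R^n)\) with \(\int\eta(x',0)^2\,dx'=1\).  For
large \(\tau\), the function
\begin{equation}
  z(x)=\tau^{(n-3)/4}\,\eta(\sqrt\tau\,x)\,e^{\tau\zeta\cdot x}
\end{equation}
is supported in \(B\).  We claim that
\begin{equation}
  \DN(z,\bar z)\to\sqrt s\qquad\text{as }\tau\to\infty .
  \label{eq:limit}
\end{equation}
The substitution \(x=(y'/\sqrt\tau,\,y_n/\tau)\) gives
\begin{equation}
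  \|\tau z\|_{L^2(U)}^2\to\frac1{2\re\lambda},
  \qquad
  \|\nabla z-\tau z\zeta\|_{L^2(U)}=O(\tau^{-1/2}).
  \label{eq:scaling}
\end{equation}
Since \(\sigma\to A\) uniformly on \(U\cap\supp z\), it follows that
\(a(z,\bar z)\to\sqrt s\).

Write the solution with datum \(z\) as \(z-w\), with \(w\in X(U)\).  Then
\(\DN(z,\bar z)=a(z-w,\bar z)\), so \eqref{eq:limit} will follow once
\(\nabla w\to0\) in \(L^2\).  The constant matrix
\begin{equation}
  K=|\zeta|^{-2}\bigl((A\zeta)\bar\zeta^{\,T}-\bar\zeta(A\zeta)^T\bigr)
\end{equation}
satisfies \(K^T=-K\) and \(K\zeta=A\zeta\).  By the first property,
\(K\nabla z\) is divergence free in \(\R^n\), so it integrates to zero against
\(\nabla\bar w\).  Hence
\begin{equation}
  a(w,\bar w)=a(z,\bar w)=\int_U(\sigma-K)\nabla z\cdot\nabla\bar w\,dx .
\end{equation}
By the second property and \eqref{eq:scaling}, \((\sigma-K)\nabla z\to0\) in
\(L^2(U)\).  Ellipticity now gives \(\nabla w\to0\), which proves
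\eqref{eq:limit}.

The functions \(z_1,z_2\) built in this way for the two conductivities coincide
on \(H\).  Cutting along \(H\) splits \(z_1-z_2\) into an element of \(X(U)\)
and an \(H^1\) function that vanishes in \(U\).  The hypothesis and
\eqref{eq:null} therefore give
\(\DN_1^U(z_1,\bar z_1)=\DN_2^U(z_1,\bar z_1)=\DN_2^U(z_2,\bar z_2)\).  By
\eqref{eq:limit}, the two values of \(s\) are equal.
\end{proof}

\subsection{The Schur forms determine the polynomial}

We use the following fact on affine spaces of positive dimension.
\begin{enumerate}[label=(Z)]
  \item A polynomial of degree at most \(d\) that vanishes on \(d+1\) distinct
  hyperplanes is zero.
\end{enumerate}
Indeed, such a polynomial has \(d+1\) zeros on a generic line.

\begin{lemma}
\label{lem:three}
Let \(n\ge3\), and let \(A_1,A_2\) be symmetric matrices with positive definite
sum.  If \(S_{\nu_i}(A_1)=S_{\nu_i}(A_2)\) for three pairwise nonparallel
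vectors \(\nu_1,\nu_2,\nu_3\), then \(A_1=A_2\).
\end{lemma}

\begin{proof}
Put \(G=A_1+A_2\) and \(Q=A_1-A_2\).  Expanding gives
\begin{multline}
  2\bigl(S_\nu(A_1)-S_\nu(A_2)\bigr)(\xi)\\
  =(G\nu\cdot\nu)(Q\xi\cdot\xi)+(Q\nu\cdot\nu)(G\xi\cdot\xi)
   -2(G\nu\cdot\xi)(Q\nu\cdot\xi).
\end{multline}
Normalize \(G\nu_i\cdot\nu_i=1\) and set \(q_i=Q\nu_i\cdot\nu_i\).  The
identity shows that the quadratic form of \(Q+q_iG\) vanishes on the hyperplane
\((G\nu_i)^\perp\).  These three hyperplanes are distinct.  Since \(n\ge3\),
any two of them share a nonzero vector, so the \(q_i\) have a common value
\(q\).  By (Z), \(Q+qG=0\).  Evaluating this form at \(\nu_1\) gives \(2q=0\),
and so \(Q=0\).
\end{proof}

\begin{proposition}
\label{prop:cell}
Let \(D\) have windows \(B_i\) in \(U\) on the members of an \(N\)-generic
family \(\{H_i\}\), and let \(P^{(1)}+P^{(2)}\) be positive definite at some
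point of each triple intersection.  If \(\DN_1^U=\DN_2^U\) on
\(C_c^\infty(B_i)\times C_c^\infty(B_i)\) for every \(i\), then
\(P^{(1)}=P^{(2)}\).
\end{proposition}

\begin{proof}
Positive definiteness is an open condition.  Hence, by Lemmas \ref{lem:face}
and \ref{lem:three}, the polynomial \(Q=P^{(1)}-P^{(2)}\) vanishes on a
nonempty relatively open part of each triple intersection, and so on all of it.
Now apply (Z) three times to the entries of \(Q\).  For \(j\in J_i\), the sets
\(H_i\cap H_j\cap H_k\), \(k\in J_i\setminus\{j\}\), are \(N+1\) distinct
hyperplanes of \(H_i\cap H_j\), by Definition \ref{def:generic}(a) and (b).  So
\(Q=0\) on \(H_i\cap H_j\).  The sets \(H_i\cap H_j\), \(j\in J_i\), are
\(N+2\) distinct hyperplanes of \(H_i\), by (a).  So \(Q=0\) on \(H_i\).
Finally, there are at least \(N+3\) hyperplanes \(H_i\), so \(Q=0\).
\end{proof}

\section{Inner extension across one cell}
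\label{sec:peel}

We quote one classical theorem.  If \(P\) is a real analytic positive definite
matrix field on an open set, then every \(H^1_{\mathrm{loc}}\) solution of
\(\diver(P\nabla w)=0\) in that set is real analytic
\cite[Theorem 8.6.1]{Hormander1983}.

\begin{proposition}
\label{prop:peel}
Let \(U\subset\Omega\) be the union of disjoint open sets \(D\) and \(U'\).
Suppose that \(D\) is connected and has a window \(B\) in \(U\), and that
\(\sigma^{(1)}\) and \(\sigma^{(2)}\) equal the same polynomial \(P\) in \(D\).
Let \(T\) be a linear subspace of \(H^1(\R^n)\) containing
\(C_c^\infty(D\cup B)\).  Then
\begin{equation}
  \DN_1^U=\DN_2^U\ \text{ on }T\times T
  \quad\Longrightarrow\quad
  \DN_1^{U'}=\DN_2^{U'}\ \text{ on }T\times T .
\end{equation}
\end{proposition}

\begin{proof}
Shrink \(B\) about its center so that \(P\) is positive definite on the
connected open set \(O=D\cup B\).  Note that \(O\cap U=D\).  We claim that
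\begin{equation}
  w\in X(U),\quad a_1^U(w,\psi)=0\ \text{ for all }\psi\in C_c^\infty(O)
  \quad\Longrightarrow\quad w\in X(U').
  \label{eq:ucp}
\end{equation}
Indeed, such a \(w\) vanishes in the half-ball \(O\setminus D\), so the
assumption says that \(\diver(P\nabla w)=0\) in \(O\).  Thus \(w\) is analytic
in \(O\) and zero on an open subset.  It is therefore zero in \(D\), which
proves \eqref{eq:ucp}.

Fix \(\phi\in T\), and consider the bounded linear functional
\begin{equation}
  F(v)=\DN_1^{U'}(v,\phi)-\DN_2^{U'}(v,\phi),\qquad v\in H^1(\R^n).
\end{equation}
By \eqref{eq:null}, \(F\) vanishes on \(X(U')\) and on \(C_c^\infty(O)\).  We
have to show that it vanishes on \(T\).

\emph{Step 1: \(F\) vanishes on solutions.}
Let \(z\in T\), and let \(u_m\) be the \(\sigma^{(m)}\)-solution in \(U\) with
datum \(z\).  By hypothesis,
\begin{equation}
  a_1^U(u_1,\psi)=a_2^U(u_2,\psi),\qquad\psi\in T .
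  \label{eq:flux}
\end{equation}
For \(\psi\in C_c^\infty(O)\) the right side equals \(a_1^U(u_2,\psi)\), so
\eqref{eq:ucp} gives \(u_1-u_2\in X(U')\).  Since \(X(U')\subset X(U)\), it
follows from \eqref{eq:solution} that \(u_1\) and \(u_2\) are also the
solutions in \(U'\) with the common datum \(u_1\).  Moreover \(u_1=u_2\) in
\(D\), so the integrals over \(D\) in \eqref{eq:flux} cancel.  Taking
\(\psi=\phi\), we are left with
\begin{equation}
  F(u_1)=a_1^{U'}(u_1,\phi)-a_2^{U'}(u_2,\phi)=0 .
\end{equation}

\emph{Step 2: \(F\) vanishes on \(T\).}
The Riesz theorem provides \(w\in X(U)\) such that
\begin{equation}
  F(v)=a_1^U(w,v)
  \label{eq:riesz}
\end{equation}
for all \(v\in X(U)\).  For \(z\) and \(u_1\) as above, both sides of
\eqref{eq:riesz} vanish at \(v=u_1\), by Step 1 and \eqref{eq:solution}.  As
\(z-u_1\in X(U)\), the identity holds at \(v=z\), that is, on all of \(T\).
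Taking \(v\in C_c^\infty(O)\) and using \eqref{eq:ucp} again, we obtain
\(w\in X(U')\).  Then \(a_1^U(w,w)=F(w)=0\).  Hence \(w=0\), and \(F=0\) on
\(T\).
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let \(T=C_c^\infty\bigl(\Omega\cup\bigcup_{r,i}B_{r,i}\bigr)\).  We show by
induction on \(r\) that
\begin{equation}
  \DN_1^{U_r}=\DN_2^{U_r}\quad\text{on }T\times T .
  \label{eq:induction}
\end{equation}
By a partition of unity, the trace on \(\partial\Omega\) of an element of \(T\)
is a finite sum of smooth functions compactly supported in the discs
\(B_{r,i}\cap\partial\Omega\subset\Sigma\).  Since \(U_1\) differs from
\(\Omega\) by a null set, the case \(r=1\) is the assumed equality of the DN
pairings.

If \eqref{eq:induction} holds for \(r\), then Proposition \ref{prop:cell} gives
\(P_r^{(1)}=P_r^{(2)}\).  For \(r<L\), Proposition \ref{prop:peel} with
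\(D=D_r\), \(U'=U_{r+1}\) and \(B=B_{r,1}\) then gives \eqref{eq:induction} for
\(r+1\).  Thus \(P_r^{(1)}=P_r^{(2)}\) for every \(r\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADG2017}
G.~Alessandrini, M.~V. de~Hoop, and R.~Gaburro, \emph{Uniqueness for the
electrostatic inverse boundary value problem with piecewise constant
anisotropic conductivities}, Inverse Problems \textbf{33} (2017), 125013.

\bibitem{AGS2024}
G.~Alessandrini, R.~Gaburro, and E.~Sincich, \emph{Determining an anisotropic
conductivity by boundary measurements: stability at the boundary},
J. Differential Equations \textbf{382} (2024), 115--140.

\bibitem{AlessandriniVessella2005}
G.~Alessandrini and S.~Vessella, \emph{Lipschitz stability for the inverse
conductivity problem}, Adv. in Appl. Math. \textbf{35} (2005), 207--241.

\bibitem{Brown2001}
R.~M. Brown, \emph{Recovering the conductivity at the boundary from the
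Dirichlet to Neumann map: a pointwise result}, J. Inverse Ill-Posed Probl.
\textbf{9} (2001), 567--574.

\bibitem{Calderon1980}
A.~P. Calder\'on, \emph{On an inverse boundary value problem}, Seminar on
Numerical Analysis and its Applications to Continuum Physics, Soc. Brasil.
Mat., Rio de Janeiro, 1980, pp.~65--73.

\bibitem{Carstea2026}
C.~I. C\^arstea, \emph{The Calder\'on problem for piecewise polynomial
anisotropic conductivities on partitions with many flat faces}, 2026,
arXiv:2606.15977.

\bibitem{CarsteaFormal}
C.~I. C\^arstea, \emph{Relative formalization in Isabelle/HOL of a result in
inverse problems}, 2026, arXiv:2608.23659.

\bibitem{CHN2018}
C.~I. C\^arstea, N.~Honda, and G.~Nakamura, \emph{Uniqueness in the inverse
boundary value problem for piecewise homogeneous anisotropic elasticity},
SIAM J. Math. Anal. \textbf{50} (2018), 3291--3302.

\bibitem{ChungYao1977}
K.~C. Chung and T.~H. Yao, \emph{On lattices admitting unique Lagrange
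interpolations}, SIAM J. Numer. Anal. \textbf{14} (1977), 735--743.

\bibitem{Harrach2026}
B.~Harrach, \emph{Identifying piecewise polynomial conductivities with a single
boundary measurement}, 2026, arXiv:2612.09272.

\bibitem{Hormander1983}
L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I},
Springer-Verlag, Berlin, 1983.

\bibitem{Ikehata2002}
M.~Ikehata, \emph{Reconstruction of inclusion from boundary measurements},
J. Inverse Ill-Posed Probl. \textbf{10} (2002), 37--65.

\bibitem{KangYun2003}
H.~Kang and K.~Yun, \emph{Boundary determination of conductivities and
Riemannian metrics via local Dirichlet-to-Neumann operator}, SIAM J. Math.
Anal. \textbf{34} (2003), 719--735.

\bibitem{KohnVogelius1984}
R.~V. Kohn and M.~Vogelius, \emph{Determining conductivity by boundary
measurements}, Comm. Pure Appl. Math. \textbf{37} (1984), 289--298.

\bibitem{KohnVogelius1985}
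R.~V. Kohn and M.~Vogelius, \emph{Determining conductivity by boundary
measurements. II. Interior results}, Comm. Pure Appl. Math. \textbf{38} (1985),
643--667.

\bibitem{Lax1956}
P.~D. Lax, \emph{A stability theorem for solutions of abstract differential
equations, and its application to the study of the local behavior of solutions
of elliptic equations}, Comm. Pure Appl. Math. \textbf{9} (1956), 747--766.

\bibitem{LeeUhlmann1989}
J.~M. Lee and G.~Uhlmann, \emph{Determining anisotropic real-analytic
conductivities by boundary measurements}, Comm. Pure Appl. Math. \textbf{42}
(1989), 1097--1112.

\bibitem{Malgrange1956}
B.~Malgrange, \emph{Existence et approximation des solutions des \'equations
aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst.
Fourier \textbf{6} (1956), 271--355.

\bibitem{McLean2000}
W.~McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations},
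Cambridge University Press, Cambridge, 2000.

\bibitem{NakamuraTanuma2001}
G.~Nakamura and K.~Tanuma, \emph{Local determination of conductivity at the
boundary from the Dirichlet-to-Neumann map}, Inverse Problems \textbf{17}
(2001), 405--419.

\bibitem{OpenAI2026}
OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one
boundary patch}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{PragerSynge1947}
W.~Prager and J.~L. Synge, \emph{Approximations in elasticity based on the
concept of function space}, Quart. Appl. Math. \textbf{5} (1947), 241--269.

\end{thebibliography}

\end{document}
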